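\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
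\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Shifted powers over $\Q(\sqrt 2)$]{Shifted powers over $\Q(\sqrt{2})$ : the curves $x^{2n}\pm 6x^n+1=8y^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Dahmen, Mignotte and Siksek solved the equation $x^{2n}\pm 6x^n+1=8y^2$ in integers, by treating it as a problem on shifted powers in a binary recurrence. For every $n\geq 2$, we find all of its solutions in rational numbers and, more generally, in $\Q(\sqrt{2})$. Since no recurrence is available in this setting, we use a Frey curve for which the trivial solution has complex multiplication, and then apply Mazur's method to a twisted modular curve. The factor of rank zero that this requires comes from the simultaneous non-vanishing of two Rankin--Selberg $L$-values, which we deduce, for all prime exponents $p \geq 5$ at once, from two identities among Hamilton's quaternions. As an application, we show that $x^{2n}+2y^2=z^4$ has no solutions in non-zero coprime integers with $n \geq 2$.
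\end{abstract}
\maketitle

%------------------------------------------
\section{Introduction}
%------------------------------------------

In \cite{BDMS}, Bennett, Dahmen, Mignotte and Siksek combined linear forms in logarithms with Frey curves over real quadratic fields to study shifted powers in binary recurrence sequences. Their main result, which was needed in Bennett's description \cite{Be} of the integral points on certain congruent number curves, reads as follows.

\begin{thm} \label{old} (Bennett, Dahmen, Mignotte and Siksek)
No integers $x>1$, $n>1$ and $y \geq 1$ satisfy $x^{2n}\pm 6x^n+1=8y^2$.
\end{thm}

For fixed $n$, this equation defines a curve of genus $n-1$, and one would like to know its rational points. The question is raised in \cite[\S 6.2.1]{BDMS} and answered there for $n=3$ and $n=5$. The authors suggest that Chabauty's method should apply for $n=7$ and $n=13$, and regard the remaining odd prime exponents as much harder. The proof of Theorem \ref{old}, like its later extension to other recurrences by Bennett, Patel and Siksek \cite{BPS}, starts from a Pell equation, and so is confined to integral points. We are not aware of any further results on the rational points of these curves.

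In this paper, we determine the rational points for every exponent. In fact, we are able to do the same over the quadratic field attached to the recurrence.

\begin{thm} \label{main}
Let $n \geq 2$ be an integer and let $s \in \{-1,1\}$. If $x, y \in \Q(\sqrt{2})$ satisfy
\begin{equation} \label{eq:main}
x^{2n}+6s x^n+1=8y^2,
\end{equation}
then either $x=0$, or $x^n=s$, or $(n,s)=(2,-1)$ and $x=\pm 1 \pm \sqrt{2}$. In particular, every solution in rational numbers has $|x|=|y|=1$.
\end{thm}

Each of the listed values of $x$ does lead to a solution. For prime exponents $p \geq 5$ we prove somewhat more, allowing $x^p$ to be multiplied by any unit of $\Z[\sqrt 2]$; see Proposition \ref{prop:large}. We do not use Theorem \ref{old}, and the only computed data that we quote are the Mordell--Weil groups of four elliptic curves. We thus also obtain a proof of Theorem \ref{old} which avoids both linear forms in logarithms and the two thousand hours of sieving in \cite{BDMS}.

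The obstacle to a modular approach is the solution $x^n=s$, which is present for every odd $n$. Our first step is to choose a different Frey curve from that of \cite{BDMS}, so that this solution corresponds to a curve with $j$-invariant $8000$, and hence with complex multiplication by $\Z[\sqrt{-2}]$. Obstructions of this kind were removed by Darmon and Merel \cite{DM} for Frey curves over $\Q$, and by Ellenberg \cite{El} for $\Q$-curves over imaginary quadratic fields. The real quadratic version of Ellenberg's theorem given by Pacetti and Villagra Torcomian \cite{PV} requires $2$ to split, and in any event our Frey curve need not be a $\Q$-curve. We prove the following substitute.

\begin{thm} \label{CM}
Let $p \geq 5$ be prime, and let $E$ and $E_0$ be elliptic curves over $M=\Q(\sqrt{2},\sqrt{-2})$ with $j(E_0)=8000$. Suppose that $E$ has an $M$-rational cyclic subgroup of order $8$, and that $E[p] \cong E_0[p]$ as Galois modules over $M$. Then $E$ has potentially good reduction at every prime of $M$ not dividing $2$.
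\end{thm}

The proof follows the strategy of Mazur \cite{Maz78}, with an auxiliary level structure of genus zero as in \cite{DM}. The closest earlier work is that of Studnia \cite{St1,St2}, who applies this strategy to certain twists of $X(p)$ by representations of small image, given the non-vanishing of a Rankin--Selberg $L$-value (which can be checked numerically for an individual $p$). As he does, we phrase the formal immersion step in terms of $\ell$-adic integrals. The idea of supplying Mazur's method with non-zero $L$-values from special points on a definite quaternion algebra appears in work of Parent \cite{Par}. What is new here is a way to make two such values non-zero simultaneously, for every $p \geq 5$, while prescribing enough of the local component at $p$ to obtain a formal immersion at every relevant prime.

%------------------------------------------
\section{Descent : parametrizing a conic} \label{sec:descent}
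%------------------------------------------

Throughout, we write $K=\Q(\sqrt{2})$, $\epsilon=1+\sqrt{2}$ and $\fP=(\sqrt{2})$, and call the remaining primes of $K$ odd. Recall that $K$ has narrow class number one. We will twice use the fact that the odd squares modulo $4\OO_K$ are $1$ and $3+2\sqrt{2}$, so that $-1$ is not among them. The absolute Galois group of a field $k$ is denoted by $\Gal_k$.

Let $p$ be a prime. If $p \mid n$ and $x \neq 0$ in \eqref{eq:main}, then $u=sx^n$ satisfies
\begin{equation} \label{eq:u}
u \in K^*, \quad u^2+6u+1 \text{ is a square in } K, \quad p \mid v_\fq(u) \text{ for all odd } \fq.
\end{equation}
These conditions are preserved by $u \mapsto 1/u$, so there is no loss in supposing that $v_\fP(u) \geq 0$.

\begin{lem} \label{lem:descent}
If $u$ satisfies \eqref{eq:u} and $v_\fP(u) \geq 0$, then there exists $t \in K \setminus \{0,\pm 1\}$ such that
\begin{equation} \label{eq:t}
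u=\frac{t(1+t)}{1-t}
\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] For odd $\fq$, each of $v_\fq(t)$, $v_\fq(1+t)$ and $v_\fq(1-t)$ is divisible by $p$.
\item[(ii)] We have $v_\fP(t)=v_\fP(u)$. If this is zero, then $v_\fP(1+t)=v_\fP(1-t)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $T^2+(1+u)T-u$ has discriminant $u^2+6u+1$, so its roots lie in $K$. They differ from $0$ and $\pm 1$, and satisfy \eqref{eq:t}. Let $t$ be a root and let $\fq$ be odd. If $v_\fq(t)<0$, the three valuations in (i) all equal $v_\fq(u)$. Otherwise at most one of them is non-zero, and that one equals $\pm v_\fq(u)$. This proves (i).

If $v_\fP(u)>0$, the roots are integral at $\fP$ and their sum is a unit there, so one of them has valuation $v_\fP(u)$. If $v_\fP(u)=0$, both roots are units at $\fP$, and \eqref{eq:t} gives $v_\fP(1+t)=v_\fP(1-t)$. As the residue field is $\F_2$, this common value is positive, and is smaller than $v_\fP((1+t)+(1-t))=2$.
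\end{proof}

%------------------------------------------
\section{A Frey curve and its Hilbert newform} \label{sec:frey}
%------------------------------------------

In this section, $p \geq 5$ is prime, $u$ and $t$ are as in Lemma \ref{lem:descent}, and $v_\fP(u) \neq 1$. We attach to $t$ the curve
$$
E_t \; : \; Y^2=X(X+1)(X+t^2).
$$
Note that $j(E_\epsilon)=8000$. We will prove the following.

\begin{prop} \label{prop:lower}
We have $v_\fP(t)=0$ and $\overline{\rho}_{E_t,p} \cong \overline{\rho}_{E_\epsilon,p}$.
\end{prop}

\subsection{The conductor}

\begin{lem} \label{lem:cond}
The curve $E_t$ is semistable at each odd prime $\fq$, and the valuation of its minimal discriminant at $\fq$ is divisible by $p$. The reduction at $\fq$ is good only if $t$ and $1 \pm t$ are units at $\fq$. The exponent of $\fP$ in the conductor is $6$ if $v_\fP(t)=0$, and is at most $4$ if $v_\fP(t) \geq 2$.
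\end{lem}

\begin{proof}
Write $t=\alpha/\beta$ with $\alpha, \beta \in \OO_K$ coprime. The model $Y^2=X(X+\alpha^2)(X+\beta^2)$ of $E_t$ has
$$
c_4=16(\alpha^4-\alpha^2\beta^2+\beta^4) \; \mbox{ and } \; \Delta=16\alpha^4\beta^4(\alpha^2-\beta^2)^2.
$$
No odd prime divides both, so the first two assertions follow from Lemma \ref{lem:descent}.

If $v_\fP(t)=0$, then $v_\fP(\Delta)=12$. Replacing $(X,Y)$ by $(X+t,\,Y+(t+2)X+t(t+1))$ in the equation defining $E_t$, we obtain
$$
Y^2+2(t+2)XY+2t(t+1)Y=X^3-(t+3)X^2-2t(t+1)X.
$$
Here $a_6=0$, while $a_1,a_2,a_3,a_4$ have valuations $2,1,3,3$. Tate's algorithm gives the type $\mathrm{I}_2^*$, and the conductor exponent is $12-6=6$.

If $v_\fP(t) \geq 2$, we use the model
$$
Y^2+\sqrt{2}\,XY=X^3+\tfrac{1}{2}t^2X^2+\tfrac{1}{4}t^2X,
$$
whose discriminant has valuation $4v_\fP(t)-4$. This settles the case $v_\fP(t)=2$. If $v_\fP(t)=3$, the type is $\mathrm{I}_m^*$ for some $m$, and the exponent is $4-m$. If $v_\fP(t) \geq 4$, we may rescale once more to get an integral model with $a_1=1$, which is semistable.
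\end{proof}

\subsection{Irreducibility}

\begin{lem} \label{lem:irred}
The representation $\overline{\rho}_{E_t,p}$ is irreducible.
\end{lem}

\begin{proof}
For $p=5$, it is shown in the proof of \cite[Lemma 4.3]{BDMS}, by determining $X_0(20)(K)$, that no elliptic curve over $K$ with full $2$-torsion has a $5$-isogeny.

For $p \geq 7$, we argue as in \cite{FS}. Suppose that the representation is reducible, with diagonal characters $\varphi_1$ and $\varphi_2$. These are unramified at the odd primes not dividing $p$. Their product is cyclotomic, so they have the same conductor exponent at $\fP$, which is at most $3$ by Lemma \ref{lem:cond}. At a prime $\fp \mid p$, the curve is semistable over an unramified extension of $\Q_p$. By \cite[\S\S 1.11--1.12]{Ser}, the reduction is not supersingular, and on inertia at $\fp$ one of the $\varphi_i$ is trivial and the other is cyclotomic.

The unit $\epsilon^4$ is totally positive, and $\epsilon^4-1=4\sqrt{2}\,\epsilon^2$. If $p$ splits and $\varphi_1$ is ramified at just one prime $\fp \mid p$, then the reciprocity law applied to $\epsilon^4$ gives $\epsilon^4 \equiv 1 \pmod{\fp}$, which is false. Hence one of the $\varphi_i$ is unramified above $p$, and is a character of the ray class group of modulus $\fP^3\infty_1\infty_2$. The group $(\OO_K/\fP^3)^* \times \{\pm 1\}^2$ has order $16$, and the units map to it with kernel $\langle \epsilon^4 \rangle$, of index $8$. The ray class group therefore has order $2$. After a $p$-isogeny and a quadratic twist, if necessary, we obtain an elliptic curve whose group of $K$-points contains $\Z/2\Z \times \Z/2p\Z$. By Kamienny \cite{Kam} and Kenku and Momose \cite{KM}, this cannot happen over a quadratic field when $p \geq 7$.
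\end{proof}

\subsection{Level-lowering}

The spaces of Hilbert modular forms that we need are small enough to be determined by hand. All forms here have parallel weight $2$ and trivial character.

\begin{lem} \label{lem:dim}
There is no Hilbert newform over $K$ of level dividing $\fP^4$, and there is exactly one of level $\fP^6$.
\end{lem}

\begin{proof}
Let $m \geq 4$, and consider the Eichler orders of level $\fP^m$ in the totally definite quaternion algebra over $K$ which is unramified at all finite primes. Their units are all scalar. Indeed, as totally positive units of $K$ are squares, a non-scalar unit would give a root of unity other than $\pm 1$, and hence a root of $T^2+1$ or of $T^2+T+1$, in the order. But the order has $\OO_K/\fP^4$ as a quotient, and neither polynomial has a root there. The class number is therefore equal to the mass. Since $\zeta_K(-1)=1/12$, Eichler's formula gives this as
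$$
\tfrac{1}{2}\,\zeta_K(-1) \cdot 3 \cdot 2^{m-1}=2^{m-4}.
$$
By the Jacquet--Langlands correspondence, the space of cusp forms of level $\fP^m$ has dimension $2^{m-4}-1$. For $m=4,5,6$, this is $0,1,3$. The new subspace of level $\fP^6$ thus has dimension $3-2=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Elliptic curves over $K$ are modular \cite{FLS}. We use the level-lowering theorem of Fujiwara, Jarvis and Rajaei in the form given in \cite[\S 2]{FS}. For $p \geq 5$, it applies to any elliptic curve over $K$ whose mod $p$ representation is irreducible and which, at each prime above $p$, is semistable with minimal discriminant of valuation divisible by $p$. It asserts that the representation arises from a newform whose level is obtained from the conductor by deleting the multiplicative primes at which this valuation is divisible by $p$.

By Lemmas \ref{lem:cond} and \ref{lem:irred}, the theorem applies to $E_t$. The level divides $\fP^4$ if $v_\fP(t) \geq 2$, which is impossible by Lemma \ref{lem:dim}. So $v_\fP(t)=0$ and the level is $\fP^6$. By Lemma \ref{lem:cond} with $t=\epsilon$, this is the conductor of $E_\epsilon$, which must therefore correspond to the unique newform of that level.
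\end{proof}

%------------------------------------------
\section{Quaternions and central values of $L$-functions} \label{sec:L}
%------------------------------------------

This section and the next are devoted to Theorem \ref{CM}. Let $p \geq 5$ be prime, and put $F=\Q(\sqrt{-2})$ and $G=\PGL_2(\F_p)$. Fix any matrix $\delta \in \mathrm{M}_2(\F_p)$ with characteristic polynomial $T^2+2$. We identify $\OO_F/p\OO_F$ with $\F_p[\delta]$ by $\sqrt{-2} \mapsto \delta$, and write $C$ for the Cartan subgroup $\F_p[\delta]^*/\F_p^*$ of $G$.

Let $\HH=\Q+\Q\bi+\Q\bj+\Q\bk$ be the algebra of Hamilton's quaternions and let $R$ be the Hurwitz order. We embed $F$ in $\HH$ by $\sqrt{-2} \mapsto \bi+\bj$, and choose an isomorphism $R/pR \cong \mathrm{M}_2(\F_p)$ which sends $\bi+\bj$ to $\delta$. The quaternions
$$
\bk, \qquad \gamma=1-\bi-\bj, \qquad g=1+\bi+\bj+\bk
$$
have norms $1$, $3$ and $4$, and so define elements of $G$, with $\gamma \in C$. As $\gamma^2=-1-2\sqrt{-2}$ is not scalar modulo $p$, we may fix a character $\psi$ of $C$ such that
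\begin{equation} \label{eq:psi}
\psi(\gamma)^2 \neq 1.
\end{equation}
In the group ring $\CC[G]$, set
$$
e_\psi=\frac{1}{\# C}\sum_{c \in C}\psi(c)^{-1}c \; \mbox{ and } \; \xi=e_\psi\, g\, e_\psi.
$$
Since $g(\bi+\bj)g^{-1}=\bj+\bk$, we have $C \cap gCg^{-1}=1$. The products $cgc'$, for $c,c' \in C$, are therefore distinct, and $\xi \neq 0$.

The field $F$ has class number one and units $\pm 1$. Its ring class group of conductor $2p$, viewed as a quotient of $\A_F^*$, is consequently identified, by means of the local units at $2$ and $p$, with
\begin{equation} \label{eq:ring}
(\OO_F/2\OO_F)^* \times C=\{1,1+\sqrt{-2}\} \times C.
\end{equation}
Let $\Psi_+$ and $\Psi_-$ be the characters of this group which agree with $\psi$ on $C$ and are, respectively, trivial and non-trivial on the first factor. We also view them as characters of $\Gal_F$. Their quotient cuts out $M/F$, since an element of $\OO_F$ of odd norm is congruent to $1$ modulo $2$ exactly when its norm is congruent to $1$ modulo $8$.

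We call a classical newform $f$ of weight $2$ and trivial character \emph{admissible} if its level is $8p^a$ for some $a \geq 0$, it does not have complex multiplication, and
$$
L(f/F,\Psi_+,1)\, L(f/F,\Psi_-,1) \neq 0.
$$
We write $V_f$ for the space of vectors fixed by $1+p\,\mathrm{M}_2(\Z_p)$ in the component at $p$ of the automorphic representation attached to $f$. It is a representation of $G$. The aim of this section is the following.

\begin{prop} \label{prop:L}
Let $\tau$ be an irreducible complex representation of $G$ with $\tau(\xi) \neq 0$. Then $\tau$ occurs in $V_f$ for some admissible $f$.
\end{prop}

We rely upon one implication in Th\'eor\`eme 2 of \cite{Wal}.

\begin{thm} \label{Wald} (Waldspurger)
Let $\pi$ be an irreducible automorphic representation of $(\HH \otimes \A)^*$ which is not one-dimensional, has trivial central character and is trivial at infinity. Let $f$ be the newform of weight $2$ attached to $\pi$ by the Jacquet--Langlands correspondence, and let $\Psi$ be a ring class character of $F$. If
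$$
\int_{\A_F^*/F^*\A^*} \phi(a)\Psi(a)\, da \neq 0
$$
for some $\phi \in \pi$, then $L(f/F,\Psi,1) \neq 0$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:L}]
We use subscripts for completions and hats for finite adeles. The group $\Gamma=R[1/2]^*/\Z[1/2]^*$ is generated by $R^*$ and $1+\bi$. It is isomorphic to $S_4$, and contains $g$ and $\bk$. The natural map
$$
\Gamma \longrightarrow \HH_2^*/\Q_2^*(1+2R_2)
$$
is injective, because $\pm 1$ are the only units of $R$ congruent to $1$ modulo $2R$. The target has order $2 \cdot \#(R/2R)^*=24$, so the map is an isomorphism. Put $U=(1+2R_2)(1+pR_p)\prod_{r \nmid 2p}R_r^*$. As $R$ has class number one, we obtain bijections
$$
\HH^* \backslash \widehat{\HH}^*/\widehat{\Q}^*U \; \cong \; \Gamma \backslash (\Gamma \times G) \; \cong \; G,
$$
the second being $(a_2,a_p) \mapsto a_2^{-1}a_p$.

The automorphic forms of level $U$ which are trivial on the centre and at infinity are in this way identified with $\CC[G]$. We give $\CC[G]$ the inner product for which $G$ is an orthonormal basis. It is then the orthogonal sum of the spaces $\cA_\pi=\pi^U$, as $\pi$ runs through irreducible automorphic representations. The group $\HH_2^*$ acts through left multiplication by $\Gamma$, and $R_p^*$ through right multiplication by $G$. The projections onto the $\cA_\pi$ commute with both actions.

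Since $1+\bi+\bj \equiv \bk \pmod{2R}$, the elements $(1,c)$ and $(1+\sqrt{-2},c)$ of \eqref{eq:ring} map to $c$ and $\bk c$ in $G$. Up to a non-zero constant, the integral of $\phi \in \CC[G]$ against $\Psi_\pm$ is therefore $\langle \phi,v_\pm \rangle$, where
$$
v_\pm=(1 \pm \bk)\,e_\psi.
$$
We want a single $\cA_\pi$ onto which $v_+$ and $v_-$ both project non-trivially.

In $\HH$ we have $g=\overline{\gamma}+\bk$, $\bk\gamma=\overline{\gamma}\bk$ and $\gamma\overline{\gamma}=3$. It follows that
$$
\gamma g \gamma=3(\gamma+\bk)=3\,\bk g \bk^{-1} \; \mbox{ and } \; \gamma(g\bk)\gamma^{-1}=\gamma\bk-1=\bk g.
$$
Thus, in $\CC[G]$,
\begin{equation} \label{eq:key}
e_\psi(1-\bk)\,g\,(1+\bk)e_\psi=e_\psi(g+g\bk-\bk g-\bk g \bk)e_\psi=\left(1-\psi(\gamma)^2\right)\xi.
\end{equation}
Let $e_\tau$ be the central idempotent attached to $\tau$. By \eqref{eq:key}, for $h \in G$, the inner product $\langle g v_+ e_\tau h, v_- \rangle$ is the coefficient of the identity in $(1-\psi(\gamma)^2)\,\xi e_\tau h$. In view of \eqref{eq:psi} and our hypothesis on $\tau$, it is non-zero for some $h$. Hence there is a $\pi$ such that $v_+e_\tau$ and $v_-$ both have non-zero projections onto $\cA_\pi$. For this $\pi$, neither period vanishes identically. Moreover $\tau$ or its dual occurs in $\cA_\pi$, and these are isomorphic, since each element of $G$ is conjugate to its inverse.

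It remains to examine $\pi_2$. Let $\fm$ be the maximal ideal of $R_2$, so that $\fm^2=2R_2$ and $\bk \in 1+\fm$. As $\bk v_-=-v_-$, the representation $\pi_2$ is trivial on $1+\fm^2$ but not on $1+\fm$. It is not a character, because $\bk$ lies in the commutator subgroup of $\Gamma$. Its Jacquet--Langlands transfer is thus supercuspidal of conductor $2^3$ (see \cite[\S 56]{BH}), and $\pi$ corresponds to a newform $f$ of level $8p^a$. If $f$ had complex multiplication, this transfer would be induced from a ramified character of a quadratic extension of $\Q_2$. Its conductor exponent would be even if the extension were unramified. Otherwise it would be at least $2+2$, as a local field with residue field $\F_2$ has no character of conductor exponent $1$. So $f$ does not have complex multiplication, and is admissible by Theorem \ref{Wald}.
\end{proof}

%------------------------------------------
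\section{Eliminating the curve with complex multiplication} \label{sec:CM}
%------------------------------------------

We now prove Theorem \ref{CM}. Twisting $E$ and $E_0$ by the same quadratic character, we may suppose that
$$
E_0 \; : \; Y^2=X^3+4X^2+2X.
$$
This curve has good reduction away from $2$, and has complex multiplication by $\OO_F$, defined over $F$. Assume that $E$ has potentially multiplicative reduction at a prime $\fq$ of $M$ above an odd prime $\ell$. We fix an isomorphism $\CC \cong \Qbar_\ell$ which induces $\fq$ on $M$. In this section, $|\cdot|$ denotes the $\ell$-adic absolute value.

\subsection{Local information at $\fq$}

Over $M_\fq$, the curve $E$ is the twist of a Tate curve by a character $\kappa$ with $\kappa^2=1$. The composition factors of $E[p]$ there are $\kappa\chi_p$ and $\kappa$, where $\chi_p$ is the cyclotomic character.

\begin{lem}
We have $\ell \neq p$.
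\end{lem}

\begin{proof}
Suppose that $\ell=p$. As $M_\fq/\Q_p$ is unramified and $E_0[p]$ is reducible over $M_\fq$, the curve $E_0$ is ordinary at $p$. Thus $p \equiv 1$ or $3 \pmod{8}$, and $p \geq 11$. Only the unramified composition factor of $E_0[p]$ can equal $\kappa$. It sends Frobenius to $a_p(E_0)$ if $p \equiv 1 \pmod 8$, and to $a_p(E_0)^2$ if $p \equiv 3 \pmod 8$. In the latter case $-1$ is not a square modulo $p$, so in both cases $a_p(E_0) \equiv \pm 1 \pmod p$. But $a_p(E_0)$ is even and $a_p(E_0)^2 \leq 4p<(p-1)^2$.
\end{proof}

\begin{lem} \label{lem:mu8}
After an $M$-isogeny of degree a power of $2$, we may suppose that $E$ has an $M$-rational subgroup $D$ which corresponds to $\mu_8$ under the Tate uniformization over $\Qbar_\ell$.
\end{lem}

\begin{proof}
Factor the given cyclic $8$-isogeny into three $2$-isogenies. Each of the two intermediate curves has two rational subgroups of order $2$, and hence has full $2$-torsion over $M$. Either the middle isogeny or its dual has kernel $\mu_2$; call this one $E_1 \to E_2$. Let $E'$ be the quotient of $E_1$ by a subgroup of order $2$ other than $\mu_2$. Then the dual isogeny $E' \to E_1$ has kernel $\mu_2$. The composite $E' \to E_1 \to E_2 \to E_2/\mu_2$ is defined over $M$ and has kernel $\mu_8$.
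\end{proof}

Write the Tate parameter of $E$ as $q_0^p$, with $q_0 \in \Qbar_\ell$. Since $E[p] \cong E_0[p]$ is unramified at $\fq$, the valuation of this parameter is a positive multiple of $p$. As $\ell$ is unramified in $M$, we have
\begin{equation} \label{eq:q0}
0<|q_0| \leq |\ell|.
\end{equation}
Fix a primitive $p$-th root of unity $\zeta$, so that $(\zeta,q_0)$ is a basis of $E[p]$. We apply Section \ref{sec:L} with $\delta$ the matrix, in this basis, of the endomorphism $\sqrt{-2}$ of $E_0[p] \cong E[p]$. Then $\Gal_M$ acts on $E[p]$ through $\F_p[\delta]^*$, giving a homomorphism $\varrho : \Gal_M \to C$. By the theory of complex multiplication, the Frobenius at a prime $(\beta) \nmid 2p$ of $F$ acts on $E_0[p]$ as $\pm\beta$. Hence
\begin{equation} \label{eq:rho}
\psi \circ \varrho \text{ is the restriction to } \Gal_M \text{ of } \Psi_+ \text{ or of } \Psi_+^{-1},
\end{equation}
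according to how one normalizes the reciprocity map.

\begin{lem} \label{lem:cases}
We may choose $q_0$ so that one of the following holds :
\begin{enumerate}
\item[(a)] $C$ is the diagonal subgroup of $G$;
\item[(b)] $\delta$ is not upper triangular, and $\ell \nmid \# G$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\delta$ is upper triangular, then, as its eigenvalues are distinct, it becomes diagonal when $q_0$ is multiplied by a suitable power of $\zeta$. Otherwise, the Frobenius at $\fq$, which is upper triangular and lies in $\F_p[\delta]$, is scalar. So $\Norm(\fq) \equiv 1 \pmod p$. This norm is $\ell$ or $\ell^2$, and therefore $\ell \equiv \pm 1 \pmod p$. Since $\ell$ is odd, we have $\ell \geq 2p-1>p+1$, whereas $\# G=(p-1)p(p+1)$.
\end{proof}

\subsection{Differentials on a modular curve}

Let $\cX/\Q$ be the compactified coarse moduli space of elliptic curves with a cyclic subgroup of order $8$ and a basis of the $p$-torsion, the basis being taken up to scalars. It has a smooth proper model over $\Z[1/2p]$; see \cite{KaMa}. The group $G$ acts on $\cX$ on the right, over $\Q$, by change of basis. There are two geometric components, which are permuted transitively by $G$. Each is a Galois covering of $X_0(8)$ with group $\PSL_2(\F_p)$, \'etale away from the cusps and with ramification index $p$ at the cusps. This remains true in characteristic $\ell$, since no automorphism of order $3$ or $4$ of an elliptic curve preserves a cyclic subgroup of order $8$.

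By pull-back, $G$ acts on the left on $\Omega=H^0(\cX_\CC,\Omega^1)$. This action commutes with the Hecke operators $T_r$ for primes $r \neq p$, where $T_2$ means $U_2$. For an admissible newform $f$, with Fourier coefficients $\lambda_m$, let $\Omega_f$ be the subspace on which $T_r=\lambda_r$ for all $r \nmid 2p$. In the usual adelic description, $\Omega_f$ is the tensor product of $V_f$ with the line of new vectors at $2$. So $\Omega_f \cong V_f$ as a representation of $G$, and $T_2$ acts on it as $\lambda_2=0$.

The Tate curve provides a point $P(q)=(\mathbb{G}_m/q^{p\Z},\,\mu_8,\,(\zeta,q))$ of $\cX$, and $q$ is a formal parameter over $\Z[1/2p,\zeta]$ at a cusp, which we call $\infty$. For $\omega \in \Omega$, we write its expansion there as
$$
\omega=\sum_{m \geq 1}a_m(\omega)\,q^m\,\frac{dq}{q}.
$$
Put
$$
\nu_b=\begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix}, \quad
d_m=\begin{pmatrix} 1 & 0 \\ 0 & m \end{pmatrix}, \quad
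N=\{\nu_b \; : \; b \in \F_p\}, \quad
e_\zeta=\frac{1}{p}\sum_{b \in \F_p}\zeta^{b}\,\nu_b^{-1}.
$$
Since $P(q)\nu_b=P(\zeta^bq)$, we have
\begin{equation} \label{eq:N}
a_m(\nu_b\,\omega)=\zeta^{mb}a_m(\omega), \; \mbox{ and so } \; a_1(e_\zeta\,\omega)=a_1(\omega).
\end{equation}
The proof of the second part of the next lemma is modelled on \cite[Lemma II.5.9]{Maz77}.

\begin{lem} \label{lem:qexp}
Let $f$ be admissible and let $\omega \in \Omega_f$ be non-zero.
\begin{enumerate}
\item[(i)] If $p \nmid m$, then $a_m(\omega)=\lambda_m\,a_1(d_m^{-1}\omega)$.
\item[(ii)] We have $\sup_{h \in G,\, m \geq 1}|a_m(h\omega)|=\max_{h \in G}|a_1(h\omega)|>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a prime $r \neq p$, the image of $P(q)$ under $T_r$ is the sum of the points $P(q_1)d_r$, for $q_1^r=q$, together with $P(q^r)d_r^{-1}$ if $r \neq 2$. Therefore
$$
\lambda_r\,a_m(\omega)=a_{mr}(d_r\omega)+r\,a_{m/r}(d_r^{-1}\omega),
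$$
where the last term is omitted if $r=2$ or $r \nmid m$. This holds for all $\omega \in \Omega_f$, and (i) follows by induction on $m$.

The supremum in (ii) is finite and attained, because $\omega$ is defined over a finite extension of $\Q_\ell$, over which $\cX$ has good reduction. It is positive, as $G$ is transitive on the components. Scale $\omega$ to make it equal to $1$. By the $q$-expansion principle, $\omega$ then reduces to a non-zero regular differential $\widetilde{\omega}$ on $\cX$ over $\overline{\F}_\ell$.

Suppose that $|a_1(h\omega)|<1$ for every $h$. By (i), we have $a_m(h\widetilde{\omega})=0$ for all $h$ and all $m$ prime to $p$. By \eqref{eq:N}, the restriction of each $h\widetilde{\omega}$ to the component of $\infty$ is fixed by $N$. As $h$ is arbitrary, it is also fixed by the conjugates of $N$ in $\PSL_2(\F_p)$, and these generate $\PSL_2(\F_p)$. So it descends to a differential on $X_0(8)$, which is regular since the covering is tame. But $X_0(8)$ has genus zero. Thus $\widetilde{\omega}=0$, a contradiction.
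\end{proof}

\subsection{Choosing a differential}

The following plays the role of the formal immersion in Mazur's method.

\begin{prop} \label{prop:omega}
There exist an admissible $f$ and an $\omega \in \Omega_f$ such that
$$
c\,\omega=\psi(c)\,\omega \; \mbox{ for } c \in C, \qquad a_1(\omega)=1, \qquad |a_m(\omega)| \leq 1 \; \mbox{ for } m \geq 1.
$$
\end{prop}

\begin{proof}
Suppose first that we are in case (a) of Lemma \ref{lem:cases}. As $\xi \neq 0$, Proposition \ref{prop:L} provides an admissible $f$ with $\Omega_f \neq 0$. By Lemma \ref{lem:qexp} (ii) and \eqref{eq:N}, there is an $\omega_1 \in e_\zeta\Omega_f$ with $a_1(\omega_1)=1$. Set
$$
\omega=\sum_{c \in C}\psi(c)^{-1}c\,\omega_1.
$$
The $c\,\omega_1$ are eigenvectors for $N$, and each non-trivial character of $N$ occurs exactly once among them. From \eqref{eq:N}, we find that $a_1(\omega)=1$, and that $a_m(\omega)=0$ if $p \mid m$. If $p \nmid m$, then $d_m \in C$, and Lemma \ref{lem:qexp} (i) gives $a_m(\omega)=\lambda_m\psi(d_m)^{-1}$, an algebraic integer.

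Now suppose that we are in case (b). We claim that the coefficient of $g$ in $e_\zeta\xi$ is an $\ell$-adic unit. Up to the unit factor $p\,(\# C)^2$, it is
\begin{equation} \label{eq:sum}
\sum \zeta^b\,\psi(cc')^{-1},
\end{equation}
summed over those $b \in \F_p$ for which $\nu_b\,g=cgc'$ with (necessarily unique) $c,c' \in C$. Write
$$
\delta=\begin{pmatrix} x_1 & x_2 \\ x_3 & -x_1 \end{pmatrix} \; \mbox{ and } \;
g\delta g^{-1}=\begin{pmatrix} y_1 & y_2 \\ y_3 & -y_1 \end{pmatrix}.
$$
The function $h \mapsto \Tr(\delta h\delta h^{-1})$ is constant on $CgC$. Comparing its values at $\nu_b\,g$ and at $g$, we see that each $b$ occurring in \eqref{eq:sum} satisfies
$$
x_3y_3\,b^2+2(x_3y_1-x_1y_3)\,b=0.
$$
Here $x_3 \neq 0$, and $(y_1,y_3) \neq (0,0)$ because $\delta$ is invertible. The equation thus has at most one solution besides $b=0$. Consequently \eqref{eq:sum} is either $1$ or $1+\zeta^b\psi(cc')^{-1}$ with $b \neq 0$. As $p \nmid \# C$, the root of unity $-\zeta^b\psi(cc')^{-1}$ has order divisible by $p$, and so does not reduce to $1$ in characteristic $\ell$. The claim follows.

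Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$, with uniformizer $\varpi$. Since $\ell \nmid \# G$, we have $\OO[G] \cong \prod_\tau \End_\OO(\Lambda_\tau)$, where $\Lambda_\tau$ is a stable lattice in the irreducible representation $\tau$. By the claim, $e_\zeta\xi \notin \varpi\,\OO[G]$. So there exist $\tau$ and $w \in \Lambda_\tau$ with $e_\zeta\xi w \notin \varpi\Lambda_\tau$. In particular $\tau(\xi) \neq 0$, and Proposition \ref{prop:L} allows us to embed $\tau$ in $\Omega_f$ for an admissible $f$.

Set $\omega=\xi w$, a non-zero vector on which $C$ acts by $\psi$. A non-trivial character of $N$ occurs at most once in an irreducible representation of $G$ (uniqueness of Whittaker models). So $e_\zeta\Lambda_\tau$ has rank one, and is generated by $e_\zeta\omega$. From \eqref{eq:N}, it follows that $|a_1(h\omega)| \leq |a_1(\omega)|$ for all $h \in G$. Lemma \ref{lem:qexp} (ii) now shows that $a_1(\omega) \neq 0$, and that $|a_m(\omega)| \leq |a_1(\omega)|$ for all $m$. It remains only to rescale $\omega$.
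\end{proof}

\subsection{An $\ell$-adic integral}

We will use the following special case of Theorem A$'$ of \cite{Nek}, which extends work of Bertolini and Darmon \cite{BD}. It places no restriction on the level of $f$ or on the conductor of $\Psi$.

\begin{thm} \label{Nekovar} (Nekov\'a\v{r})
Let $f$ be a newform of weight $2$ and trivial character, without complex multiplication. Let $\OO_f \subset \CC$ be the ring generated by its coefficients, and $A_f/\Q$ the associated abelian variety. If $\Psi$ is a ring class character of $F$ with $L(f/F,\Psi,1) \neq 0$, then $A_f(\Qbar) \otimes_{\OO_f} \CC$ contains no non-zero vector on which $\Gal_F$ acts by $\Psi$ or by $\Psi^{-1}$.
\end{thm}

(The characters $\Psi$ and $\Psi^{-1}$ are conjugate under $\Gal(F/\Q)$, and have the same $L$-function.)

\begin{proof}[Proof of Theorem \ref{CM}]
Take $f$ and $\omega$ as in Proposition \ref{prop:omega}. Let $J=\Pic^0(\cX)$, an abelian variety over $\Q$ which is geometrically the product of the Jacobians of the two components. Define
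$$
\iota \; : \; \cX(\Qbar) \longrightarrow J(\Qbar) \otimes_\Z \CC
$$
by subtracting from a point any cusp on the same component. By the Manin--Drinfeld theorem, the choice of cusp is immaterial, so $\iota$ commutes with both $G$ and $\Gal_\Q$.

The $T_r$, for $r \nmid 2p$, generate a commutative semisimple subalgebra of $\End_\Q(J) \otimes \CC$; let $e_f$ be its idempotent attached to $f$. By the Eichler--Shimura relation and Faltings' isogeny theorem, the factor of $J$ belonging to $f$ and its conjugates is isogenous over $\Q$ to a power of $A_f$, compatibly with the $T_r$. So, as a Galois module, $e_f(J(\Qbar) \otimes \CC)$ is a sum of copies of $A_f(\Qbar) \otimes_{\OO_f} \CC$.

Consider the point $P=(E,D,(\zeta,q_0)) \in \cX(\Qbar)$, and put $z=e_f\,\iota(P)\,e_\psi$. For $\sigma \in \Gal_M$ we have $\sigma P=P\varrho(\sigma)$, and hence $\sigma z=\psi(\varrho(\sigma))\,z$. Now $\Psi_+$ and $\Psi_-$ are the two extensions to $\Gal_F$ of the same character of $\Gal_M$. By \eqref{eq:rho}, the vector $z$ is thus a sum of eigenvectors for $\Gal_F$, with characters among $\Psi_+^{\pm 1}$ and $\Psi_-^{\pm 1}$. Since $f$ is admissible, Theorem \ref{Nekovar} implies that $z=0$.

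Pairing the $\ell$-adic logarithm of $J$ with $\omega$, we obtain a linear form $I$ on $J(\Qbar) \otimes \CC$, with values in $\Qbar_\ell \cong \CC$. By functoriality, composing $I$ with $T_r$ multiplies it by $\lambda_r$, and composing it with $c \in C$ multiplies it by $\psi(c)$. Hence $I(\iota(P))=I(z)=0$.

On the other hand, $P=P(q_0)$ lies in the residue disc of $\infty$, where $I$ is given by termwise integration \cite{Col}. That is,
$$
I(\iota(P))=q_0+\sum_{m \geq 2}\frac{a_m(\omega)}{m}\,q_0^m.
$$
As $\ell$ is odd, $v_\ell(m)<m-1$ for all $m \geq 2$. By \eqref{eq:q0} and Proposition \ref{prop:omega}, every term in the sum is then smaller than $q_0$ in absolute value. So $I(\iota(P)) \neq 0$, and this contradiction completes the proof.
\end{proof}

%------------------------------------------
\section{Completing the proof of Theorem \ref{main}}
%------------------------------------------

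\subsection{The prime exponents $p \geq 5$}

\begin{prop} \label{prop:large}
Let $p \geq 5$ be prime. If $u$ satisfies \eqref{eq:u} and $v_\fP(u) \neq \pm 1$, then $u=1$ or $u=-\epsilon^{\pm 2}$.
\end{prop}

\begin{proof}
We may suppose that $v_\fP(u) \geq 0$, and take $t$ as in Lemma \ref{lem:descent}. The quotient of $E_t$ by $(0,0)$ is
$$
E_t' \; : \; Y^2=X\left(X-(1+t)^2\right)\left(X-(1-t)^2\right).
$$
Both $E_t$ and $E_t'$ have full $2$-torsion, so the isogeny between them extends, over $K$, to a cyclic $8$-isogeny $E \to E_t \to E_t' \to E''$. By Proposition \ref{prop:lower}, we have $v_\fP(t)=0$ and $E[p] \cong E_\epsilon[p]$. Theorem \ref{CM} shows that $E$, and with it $E_t$, has potentially good reduction at all odd primes.

From Lemmas \ref{lem:descent} and \ref{lem:cond}, it follows that $t$ is a unit of $\OO_K$, and that both of the numbers
$$
\Norm(1 \pm t)=1 \pm \Tr(t)+\Norm(t)
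$$
lie in $\{-2,2\}$. If $\Norm(t)=1$, this forces $\Tr(t)=0$ and so $t^2=-1$, which is absurd. Hence $\Norm(t)=-1$ and $\Tr(t)=\pm 2$. In \eqref{eq:t}, the values $t=-1 \pm \sqrt{2}$ give $u=1$, and the values $t=1 \pm \sqrt{2}$ give $u=-\epsilon^{\pm 2}$.
\end{proof}

\begin{rem}
The condition at $\fP$ is automatic when $u$ is a unit times a $p$-th power. It cannot simply be dropped, since $u=-\sqrt{2}\,\epsilon^2$ has $u^2+6u+1=(3+\sqrt{2})^2$. We do not determine the solutions of \eqref{eq:u} with $v_\fP(u)=\pm 1$; they play no part in \eqref{eq:main}.
\end{rem}

\subsection{The exponents $2$ and $3$}

We need the $K$-points on the elliptic curves
$$
A_1 \; : \; Y^2=X^3-X, \qquad A_2 \; : \; Y^2=X(X-1)(X+3), \qquad A_3 \; : \; Y^2=X^3+4.
$$
They have conductors $32$, $24$ and $108$, and their twists by $2$ have conductors $64$, $192$ and $1728$. All six curves have rank $0$ over $\Q$, as one sees from a $2$-descent or from Cremona's tables \cite{Cr}. So each $A_i(K)$ is finite, and injects into $A_i(\F_7)$. Counting points modulo $7$, we find that
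\begin{equation} \label{eq:MW}
\# A_1(K) \leq 8, \qquad \# A_2(K) \leq 8, \qquad A_3(K)=\{\infty,(0,\pm 2)\}.
\end{equation}
Recall also that, for $a \neq \pm 2$, the smooth model of $Y^2=X^4+aX^2+1$ has two rational points at infinity, and is isomorphic to $Y^2=X(X^2-2aX+a^2-4)$. This is $A_1$ when $a=\pm 6$, and $A_2$ when $a=-1$.

\begin{lem} \label{lem:two}
Let $z \in K^*$. If $z^4+6z^2+1$ or $z^4-z^2+1$ is a square in $K$, then $z=\pm 1$. If $z^4-6z^2+1$ is a square in $K$, then $z=\pm 1 \pm \sqrt{2}$.
\end{lem}

\begin{proof}
In each case, the listed values give four points on the quartic, and $z=0,\infty$ give four more. By \eqref{eq:MW}, there are no others.
\end{proof}

\begin{lem} \label{lem:three}
If $u \in K^*$ is a cube and $u^2+6u+1$ is a square in $K$, then $u=1$.
\end{lem}

\begin{proof}
Let $K_3$ be the completion of $K$ at the inert prime $3$. A unit of $K_3$ is a cube if and only if its eighth power is congruent to $1$ modulo $9$. We have
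$$
(2^a\epsilon^b)^8 \equiv 1+3(a+b\sqrt{2}) \pmod 9.
$$
Let $S$ be the group of elements of $K^*$ whose valuations at odd primes are all divisible by $3$. Modulo cubes, it is generated by $2$ and $\epsilon$. So an element of $S$ which is a cube in $K_3$ is a cube in $K$.

Inverting $u$ if necessary, take $t$ as in Lemma \ref{lem:descent} with $p=3$, and put $w=2t/(1-t^2)$. Then $w \in S$, the number $1+w^2$ is a square in $K$, and
\begin{equation} \label{eq:w}
w+\frac{1}{w}=\frac{(1+u)^2}{2u}.
\end{equation}
We use only these three properties, which are unaffected by inverting $u$ or $w$.

Suppose that $v_3(u) \neq 0$. By \eqref{eq:w}, we may assume that $v_3(w)=v_3(u) \geq 3$. Then $w/2=u(1+w^2)/(1+u)^2$ is a cube in $K_3$, so $w=2z^3$ with $z \in K^*$. Since $1+4z^6$ is a square, we obtain a point of $A_3(K)$ with $X=z^{-2}$, contrary to \eqref{eq:MW}.

Thus $u$ is a $3$-adic unit and, being a cube, is congruent modulo $9$ to an eighth root of unity $\eta \in K_3$. If $\eta$ has order $4$, then $v_3(u^2+6u+1)=1$. If $\eta$ has order $8$, then $u^2+6u+1 \equiv 1+\eta^2 \pmod 3$, which is not a square in $\F_9$ since $(1+\eta^2)^4=-4$. So $u \equiv \pm 1 \pmod 9$. If $u \equiv -1$, then \eqref{eq:w} gives $w^2 \equiv -1 \pmod 9$. If $u \equiv 1$, we rewrite \eqref{eq:w} as $(w-1)^2/w=(u-1)^2/(2u)$ to get $w \equiv 1 \pmod 9$. In either case $w^8 \equiv 1 \pmod 9$, and so $w=z^3$ with $z \in K^*$.

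If $v_\fP(u) \neq 0$, then \eqref{eq:w} implies that $|v_\fP(w)|=|v_\fP(u)|+2$, which is impossible for two cubes. Hence $v_\fP(u)=0$, the right side of \eqref{eq:w} is integral at $\fP$, and $z$ is a unit at $\fP$.

Set $Q=z^4-z^2+1=(z^2+1)(z^2-2)+3$. As $(z^2+1)Q=1+w^2$ is a square, $Q$ has even valuation at every prime other than $3$. It is also totally positive, so it is a square or three times a square. But $Q=(z^2-1)^2+z^2 \equiv z^2 \pmod 4$, and $3$ is not a square modulo $4\OO_K$. So $Q$ is a square, and $w=\pm 1$ by Lemma \ref{lem:two}. If $w=-1$, then \eqref{eq:w} gives $u=-\epsilon^{\pm 2}$, which is not a cube. Therefore $w=1$ and $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x \neq 0$, and note that $8y^2$ is a square in $K$. If $n$ is even, we apply Lemma \ref{lem:two} to $z=x^{n/2}$. For $s=1$, it gives $x^n=1$. For $s=-1$, it gives $x^{n/2}=\pm\epsilon^{\pm 1}$, so that $n=2$, as $\epsilon$ is a fundamental unit.

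If $n$ is odd, let $p$ be a prime factor of $n$. Then $u=sx^n$ is a $p$-th power satisfying \eqref{eq:u}, whereas $-\epsilon^{\pm 2}$ is not a $p$-th power. By Proposition \ref{prop:large} or Lemma \ref{lem:three}, we have $u=1$.

Finally, $x=0$ gives $8y^2=1$, which has no rational solution.
\end{proof}

%------------------------------------------
\section{An application to a generalized Fermat equation}
%------------------------------------------

We end with a consequence of Theorem \ref{main} for which it is the rational points, rather than the integral ones, that are needed.

\begin{cor}
If $n \geq 2$, the equation
$$
x^{2n}+2y^2=z^4
$$
has no solution in non-zero integers with $\gcd(x,y,z)=1$.
\end{cor}

\begin{proof}
In such a solution, $x$ and $z$ are coprime and of the same parity, and hence odd. The positive integers $z^2 \pm x^n$ have greatest common divisor $2$ and product $2y^2$. So there exist a sign $s$ and non-zero integers $a$ and $b$ with
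$$
z^2+sx^n=2a^2 \; \mbox{ and } \; z^2-sx^n=4b^2.
$$
The integers $U=z+2b$ and $V=z-2b$ are coprime, and $UV=sx^n$. Up to sign, $U/V$ is therefore the $n$-th power of a rational number. Moreover,
$$
U^2+6UV+V^2=4z^2+4sx^n=8a^2.
$$
Dividing by $V^2$ and applying Theorem \ref{main}, we obtain $U=\pm V$. This gives $bz=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M. A. Bennett, \emph{Integral points on congruent number curves}, Int. J. Number Theory \textbf{9} (2013), 1619--1640.

\bibitem{BDMS} M. A. Bennett, S. R. Dahmen, M. Mignotte and S. Siksek, \emph{Shifted powers in binary recurrence sequences}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 305--329.

\bibitem{BPS} M. A. Bennett, V. Patel and S. Siksek, \emph{Shifted powers in Lucas--Lehmer sequences}, Res. Number Theory \textbf{5} (2019), Paper No. 15.

\bibitem{BD} M. Bertolini and H. Darmon, \emph{A rigid analytic Gross--Zagier formula and arithmetic applications}, Ann. of Math. \textbf{146} (1997), 111--147.

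\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\mathrm{GL}(2)$}, Springer, 2006.

\bibitem{Col} R. F. Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. \textbf{121} (1985), 111--168.

\bibitem{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, second edition, Cambridge University Press, 1997, and the accompanying online tables.

\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem{El} J. S. Ellenberg, \emph{Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. \textbf{126} (2004), 763--787.

\bibitem{FLS} N. Freitas, B. V. Le Hung and S. Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. \textbf{201} (2015), 159--206.

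\bibitem{FS} N. Freitas and S. Siksek, \emph{Fermat's Last Theorem over some small real quadratic fields}, Algebra Number Theory \textbf{9} (2015), 875--895.

\bibitem{Kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem{KaMa} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem{KM} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. \textbf{109} (1988), 125--149.

\bibitem{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{Maz78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{Nek} J. Nekov\'a\v{r}, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012), 588--668.

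\bibitem{PV} A. Pacetti and L. Villagra Torcomian, \emph{$\Q$-curves, Hecke characters and some Diophantine equations II}, arXiv:2103.06965.

\bibitem{Par} P. Parent, \emph{Towards the triviality of $X_0^+(p^r)(\Q)$ for $r>1$}, Compos. Math. \textbf{141} (2005), 561--572.

\bibitem{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{St1} E. Studnia, \emph{$L$-functions and rational points for Galois twists of modular curves}, Ph.D. thesis, Universit\'e Paris Cit\'e, 2024, arXiv:2501.01315.

\bibitem{St2} E. Studnia, \emph{Congruences modulo $23$ to $y^2=x^3-23$ are trivial}, arXiv:2507.20801.

\bibitem{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\end{thebibliography}

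\end{document}
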